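\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\newtheorem{dfn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand\R{\mathbf{R}}
\newcommand\lo{\underline{\delta}}
\newcommand\up{\overline{\delta}}

\title{Polytopal products of non-polytopal regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2010, prompted by a question of Ziegler, Pfeifle, Pilaud and Santos investigated when a Cartesian product of graphs is the graph of a convex polytope. Their work left open whether this can happen when both factors are regular and neither of them is polytopal. We show that it can, already in dimension five, with prime factors of degrees three and four. We also find non-polytopal cubic graphs such that every product of at least three of them is polytopal, and a large class of planar graphs whose sufficiently high powers are all polytopal.

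\vspace{.3cm}

\noindent {\small {\it Keywords}: graphs of polytopes, Cartesian products, regular subdivisions, shadow boundaries, geometric realisation}
\end{abstract}

\maketitle

\section{Introduction}

The graph of a product of convex polytopes is the Cartesian product of their graphs. Hence, a product of polytopal graphs is polytopal. Ziegler asked whether the product of two Petersen graphs is polytopal (see \cite[Question~2.1]{PPS12}), and this led Pfeifle, Pilaud and Santos, \cite{PPS12}, to study the converse. They proved that the converse holds for simple polytopes. They also showed that it fails in general, for elementary reasons, when the factors are allowed to have vertices of different degrees. So they turned to regular graphs, and they found polytopal products in which one regular factor is not polytopal.

The case of two non-polytopal regular factors, which is the setting of Ziegler's question, remained open. It is raised explicitly in \cite[Section~5.2.1]{P10}, and we know of no later answer. Our aim is to settle it. We construct a 5-dimensional polytope whose graph is the product of a cubic graph on eight vertices and a 4-regular graph on nine vertices. Neither of these graphs is polytopal, and neither is itself a product. The square of the second graph is polytopal, and so is the cube of the first. These are instances of Theorem~\ref{t1}, which is our main result.

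The polytopes are obtained by lifting a product of regular subdivisions and looking at it from a point at a suitable finite distance. The ingredients of this construction are classical. The order in which facets become visible from a point moving along a line is the line shelling of Bruggesser and Mani, \cite{BM71}. Projections that preserve the graph of a product are used by Joswig and Ziegler, \cite{JZ00}, Ziegler, \cite{Z04}, Sanyal and Ziegler, \cite{SZ10}, and Matschke, Pfeifle and Pilaud, \cite{MPP11}. The use of a regular subdivision for one of the factors is due to \cite{PPS12}. What we add is a numerical criterion, Proposition~\ref{criterion}, which allows all the factors to be subdivided, even with interior vertices, together with factors that satisfy it.

All graphs are finite and simple, and all polytopes are convex. For the basic facts about polytopes and polyhedra we refer to \cite{Z95}.

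\section{Factors of polytopal graphs}\label{question}

In this section we fix the terminology and describe what is known.

A graph is $d$-\emph{polytopal} when it is isomorphic to the graph of a $d$-dimensional polytope, and it is \emph{polytopal} when it is $d$-polytopal for some $d$. The \emph{product} $G_1\times\ldots\times G_k$ has as vertices the $k$-tuples of vertices of the factors. Two $k$-tuples are adjacent when they differ in exactly one coordinate, and are adjacent in that coordinate. We write $G^k$ for the product of $k$ copies of $G$. A graph with more than one vertex is \emph{prime} when it is not a product of two graphs with more than one vertex each.

We use the following standard facts. A $d$-polytopal graph is $d$-connected (Balinski's theorem). A 3-polytopal graph is planar, and every 3-connected planar graph is 3-polytopal (Steinitz's theorem). The graph of a face is an induced subgraph of the graph of the polytope. If the graph of a $d$-polytope is $d$-regular, then the polytope is simple. In that case, every $d-1$ edges at a vertex lie in a facet, and every vertex of a facet has exactly one neighbour outside this facet.

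Two results of \cite{PPS12} are closest to ours. The first says that a product is the graph of a simple polytope only when its factors are graphs of simple polytopes. The second, \cite[Proposition~2.8]{PPS12}, produces polytopal products of a polytopal graph with the graph of a regular subdivision. One factor is polytopal by assumption here. By regrouping the factors, one also gets polytopal products of two ladders, but ladders of length greater than one are not regular.

\begin{que}[{\cite[Section~5.2.1]{P10}}]\label{q1}
Can the product of two non-polytopal regular graphs be polytopal?
\end{que}

\begin{rem}\label{bounds}
The factors of a polytopal product are connected, and a connected regular graph of degree at most two is polytopal. Hence, in an example for Question~\ref{q1}, both factors have degree at least three. The product then has degree at least six, so it is not planar, and the dimension of the polytope is at least four.
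\end{rem}

Question~\ref{q1} is answered in Section~\ref{products}. The construction is prepared in Section~\ref{horizon}, and the factors are introduced in Section~\ref{factors}.

\section{The horizon of a lifting}\label{horizon}

\begin{dfn}\label{d1}
A \emph{lifting} of dimension $d\geq 1$ is a pair $(P,f)$, where $P\subseteq\R^d$ is a $d$-polytope with the origin in its interior, and $f\colon P\rightarrow\R$ is the maximum of finitely many affine functions, such that $f\geq 0$ and $f(0)=0$.
\end{dfn}

The \emph{epigraph} of a lifting is the $(d+1)$-dimensional polyhedron
\[
E=\{(x,h)\in P\times\R\mid h\geq f(x)\}.
\]
We say that an affine function $\ell$ \emph{exposes} a non-empty set $F\subseteq P$ when $\ell\leq f$ on $P$ and $F=\{x\in P\mid \ell(x)=f(x)\}$. Such sets $F$ are the \emph{faces} of the lifting. They are the projections of the bounded faces $\widehat F$ of $E$, and they make a regular subdivision of $P$. Every regular subdivision arises in this way, after a translation and a subtraction of an affine function. The vertices and edges of this subdivision make the \emph{graph} of the lifting.

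The $d$-dimensional faces are called \emph{cells}. For a cell $\sigma$, let $\ell_\sigma$ be the affine function that coincides with $f$ on $\sigma$. A face is \emph{interior} when it is not contained in the boundary of $P$.

\begin{dfn}\label{d2}
The \emph{depth} of a cell $\sigma$ is $\delta(\sigma)=-\ell_\sigma(0)\geq 0$. For a face $F$, let $\lo(F)$ be the least depth of a cell that contains $F$. Let $\up(F)$ be the greatest depth of such a cell when $F$ is interior, and let $\up(F)=\infty$ otherwise.
\end{dfn}

\begin{rem}\label{monotone}
If $F'\subseteq F$ are faces, then $\lo(F')\leq\lo(F)$ and $\up(F')\geq\up(F)$.
\end{rem}

\begin{lem}\label{l1}
Let $F$ be a face, and let $C$ be a real number that is not the depth of a cell. Then $F$ is exposed by an affine function $\ell$ with $\ell(0)=-C$ if and only if $\lo(F)<C<\up(F)$.
\end{lem}

\begin{proof}
Let $\sigma_1,\ldots,\sigma_s$ be the cells that contain $F$. Let $g_1,\ldots,g_t$ be affine functions, non-negative on $P$, that define the facets of $P$ containing $F$. We have that $s\geq 1$, that $t=0$ exactly when $F$ is interior, and that $g_j(0)>0$ for every $j$.

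The facets of $E$ that contain $\widehat F$ are defined by the functions $h-\ell_{\sigma_i}(x)$ and $g_j(x)$. An affine function on $\R^{d+1}$ is non-negative on $E$ and vanishes there exactly on $\widehat F$ if and only if it is a combination of these functions with all the coefficients positive. By applying this to $h-\ell(x)$, we see that the functions exposing $F$ are precisely
\[
\ell=\sum_{i=1}^s\alpha_i\ell_{\sigma_i}-\sum_{j=1}^t\beta_jg_j,
\qquad \alpha_i>0,\quad \beta_j>0,\quad \sum_{i=1}^s\alpha_i=1.
\]
For such a function,
\[
-\ell(0)=\sum_{i=1}^s\alpha_i\delta(\sigma_i)+\sum_{j=1}^t\beta_jg_j(0).
\]
When $\lo(F)<\up(F)$, these values fill the open interval from $\lo(F)$ to $\up(F)$. When $\lo(F)=\up(F)$, the only value is the depth of a cell, which differs from~$C$.
\end{proof}

For $C>0$ that is not the depth of a cell, the \emph{horizon} at the level $C$ is the set of all faces $F$ such that
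\[
\lo(F)<C<\up(F).
\]
By Remark~\ref{monotone}, it is a subcomplex of the subdivision. The following proposition is a form of the familiar description of the vertex figure at a point placed beyond some facets of a polyhedron. We prove it in order to have the coordinates.

\begin{prop}\label{p1}
The horizon at the level $C$ is isomorphic to the boundary complex of the $d$-polytope
\[
\Pi_C={\rm conv}\Bigl\{\frac{v}{C+f(v)}\;\Big|\; v\mbox{ is a vertex of the lifting}\Bigr\}.
\]
\end{prop}

\begin{proof}
Let $O=(0,-C)$, and let $K$ be the cone with the apex $O$ generated by the vertices $(v,f(v))$ of $E$. The point $(0,0)$ lies in the convex hull of these vertices, so $K$ contains the upward vertical direction. Hence $E\subseteq K$, and $K$ is $(d+1)$-dimensional. Since $f\geq 0$, the hyperplane $h=0$ meets the ray from $O$ through $(v,f(v))$, and it does so at the point $(Cv/(C+f(v)),0)$. Therefore, $K$ is the cone over a dilated copy of $\Pi_C$, and the non-empty proper faces of $\Pi_C$ correspond to the faces of $K$ other than $\{O\}$ and $K$.

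These faces of $K$ are the sets $K\cap\Lambda$, where $\Lambda$ is a hyperplane through $O$ that supports $E$. Such a hyperplane is not vertical, because the origin is in the interior of $P$. So it is the graph of an affine function $\ell$ with $\ell(0)=-C$ that exposes a face $F$, and $K\cap\Lambda$ is the cone over $\widehat F$ with the apex $O$. Conversely, every such $\ell$ gives such a hyperplane. By Lemma~\ref{l1}, the faces $F$ that occur are exactly the faces of the horizon.

The face $\widehat F$ is recovered as $E\cap(K\cap\Lambda)$. Hence, this correspondence is a bijection that preserves inclusions in both directions.
\end{proof}

The \emph{product} of liftings $(P_1,f_1),\ldots,(P_k,f_k)$ is the lifting $(P,f)$, where
\[
P=P_1\times\ldots\times P_k\quad{\rm and}\quad f(x_1,\ldots,x_k)=f_1(x_1)+\ldots+f_k(x_k).
\]

\begin{lem}\label{l2}
The faces of the product are the sets $F=F_1\times\ldots\times F_k$, where $F_i$ is a face of $(P_i,f_i)$. Its graph is the product of the graphs of the factors, and
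\[
\lo(F)=\sum_{i=1}^k\lo(F_i),\qquad \up(F)=\sum_{i=1}^k\up(F_i).
\]
\end{lem}

\begin{proof}
An affine function $\ell$ on the product is a sum of affine functions $\ell_i$ on the factors, and $f-\ell$ attains its minimum exactly where every $f_i-\ell_i$ does. This gives the description of the faces, and hence of the graph. The cells that contain $F$ are the products of cells $\sigma_i\supseteq F_i$, and the depth of such a product is $\sum\delta(\sigma_i)$. Finally, $F$ is interior if and only if every $F_i$ is interior.
\end{proof}

\begin{dfn}\label{d3}
The \emph{type} of a lifting is the quadruple $(\lambda_0,\lambda_1;\mu_0,\mu_1)$, where
\[
\lambda_j=\max\{\lo(F)\mid\dim F=j\}\quad{\rm and}\quad \mu_j=\min\{\up(F)\mid\dim F=j\}.
\]
\end{dfn}

Note that $\lambda_0$ and $\lambda_1$ are finite, while $\mu_0=\infty$ exactly when the lifting has no interior vertices.

\begin{prop}\label{criterion}
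For $1\leq i\leq k$, where $k\geq 2$, let $G_i$ be the graph of a lifting of dimension $d_i$ and of type $(\lambda_0^i,\lambda_1^i;\mu_0^i,\mu_1^i)$. If
\begin{equation}\label{main}
\max_i\Bigl(\lambda_1^i+\sum_{j\neq i}\lambda_0^j\Bigr)<\min_i\Bigl(\mu_1^i+\sum_{j\neq i}\mu_0^j\Bigr),
\end{equation}
then $G_1\times\ldots\times G_k$ is $(d_1+\ldots+d_k)$-polytopal.
\end{prop}

\begin{proof}
Choose $C$ strictly between the two sides of (\ref{main}) and different from the depths of all the cells of the product of the liftings. An edge $F$ of this product is a product of an edge in one factor and of vertices in all the others. By Lemma~\ref{l2}, we have that $\lo(F)<C<\up(F)$. Hence, the horizon at the level $C$ contains all the edges. It contains all the vertices too, since every vertex lies in an edge. By Proposition~\ref{p1}, the graph of $\Pi_C$ is $G_1\times\ldots\times G_k$.
\end{proof}

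\begin{cor}\label{c1}
A product of at least two graphs of regular subdivisions without interior vertices is polytopal, and the dimensions add up.
\end{cor}

\begin{proof}
The right-hand side of (\ref{main}) is infinite.
\end{proof}

\begin{cor}\label{c2}
Let $G$ be the graph of a lifting of dimension $d$ such that $\lambda_0<\mu_0$. Then $G^k$ is $kd$-polytopal for every sufficiently large $k$.
\end{cor}

\begin{proof}
For large $k$, we have that $\lambda_1+(k-1)\lambda_0<\mu_1+(k-1)\mu_0$.
\end{proof}

\section{Three kinds of factors}\label{factors}

In this section we introduce the graphs to which Proposition~\ref{criterion} is applied, and we construct their liftings.

\subsection{Necklaces}

For $m\geq 2$, the \emph{necklace} $N_m$ has the vertices $p_i$, $q_i$, $r_i$, $s_i$ and the edges
\[
p_iq_i,\quad p_ir_i,\quad q_ir_i,\quad q_is_i,\quad r_is_i,\quad s_ip_{i+1},
\]
where $i$ ranges over the integers modulo $m$. It is a connected cubic graph.

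\begin{lem}\label{l3}
The graph $N_m$ is prime and it is not polytopal.
\end{lem}

\begin{proof}
The set $\{p_1,s_1\}$ separates $q_1$ from $p_2$, so $N_m$ is not $d$-polytopal for $d\geq 3$. It is not $d$-polytopal for $d\leq 2$, since it is cubic. A connected cubic graph that is not prime is the product of a cycle and an edge, and such a graph is polytopal.
\end{proof}

\begin{lem}\label{l4}
The graph $N_m$ is the graph of a lifting of dimension $2$ and of type $(1,2;2,1)$.
\end{lem}

\begin{proof}
Let $Z$ be a convex $3m$-gon with the origin in its interior, whose vertices are, in cyclic order, $p_1,r_1,s_1,\ldots,p_m,r_m,s_m$. Define the affine functions $\varphi_i$ and $\psi_i$ by
\[
\varphi_i(p_i)=\varphi_i(r_i)=0,\quad \varphi_i(0)=-1,\qquad
\psi_i(r_i)=\psi_i(s_i)=0,\quad \psi_i(0)=-2.
\]
They are non-positive on $Z$. For $\varepsilon>0$, let $q_i$ be the point at which $\varphi_i=\psi_i=\varepsilon$. In the affine coordinates $(\varphi_i,\psi_i)$, the point $r_i$ is the origin, while $p_i$ and $s_i$ lie on the two negative half-axes. Hence, $r_i$ is in the interior of the triangle $p_iq_is_i$.

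The point $q_i$ tends to $r_i$ as $\varepsilon$ tends to zero. So, for small $\varepsilon$, the points $p_i$, $q_i$, $s_i$ are the vertices of a convex $3m$-gon $P$, which is the union of $Z$ and of the triangles
\[
A_i=p_iq_ir_i\quad{\rm and}\quad B_i=q_ir_is_i.
\]
Moreover, $\varphi_j$ and $\psi_j$ are negative at $q_i$ for $j\neq i$.

Let $f=\max\{0,\varphi_1,\psi_1,\ldots,\varphi_m,\psi_m\}$. By comparing the values at the vertices, we see that $f=0$ on $Z$, that $f=\varphi_i$ on $A_i$, and that $f=\psi_i$ on $B_i$. Hence, the cells of $(P,f)$ are $Z$, $A_i$ and $B_i$, their depths are $0$, $1$ and $2$, respectively, and the graph is $N_m$. The interior vertices and edges are $r_i$, $p_ir_i$, $q_ir_i$ and $r_is_i$. We obtain the following table, from which the type is read off.
\[
\begin{array}{c|cccc|cccccc}
F & p_i & q_i & r_i & s_i & p_iq_i & p_ir_i & q_ir_i & q_is_i & r_is_i & s_ip_{i+1}\\ \hline
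\lo(F) & 0 & 1 & 0 & 0 & 1 & 0 & 1 & 2 & 0 & 0\\
\up(F) & \infty & \infty & 2 & \infty & \infty & 1 & 2 & \infty & 2 & \infty
\end{array}
\]
\end{proof}

\subsection{A graph of degree four}

Let $H$ be the graph with the nine vertices $o$, $e_\pm$, $e'_\pm$, $t_\pm$, $t'_\pm$ and with the following edges:
\begin{itemize}
\item the edges of the cycle $e_+e'_+e_-e'_-$, and the four edges that join $o$ to this cycle;
\item the six edges of the complete graph on $t_+,t_-,t'_+,t'_-$;
\item the edges $e_+t_+$, $e_-t_-$, $e'_+t'_+$ and $e'_-t'_-$.
\end{itemize}
It is 4-regular, and it is obtained from the graph of the octahedron by replacing one vertex with a clique. This graph comes from \cite{PPS12}, where it is shown that it is not polytopal (see \cite[Corollary~1.23]{PPS12}), and that it is the graph of a regular subdivision of a 3-polytope. Since we need the type of a lifting, we give direct proofs of both facts.

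\begin{lem}\label{l5}
The graph $H$ is prime and it is not polytopal.
\end{lem}

\begin{proof}
Every clique of a product lies in a copy of one factor. Since $H$ has nine vertices and a clique with four vertices, it is prime.

By contracting $o$, $e_\pm$ and $e'_\pm$ to a single vertex, we obtain the complete graph on five vertices. So $H$ is not planar, and a polytope with the graph $H$ has to be 4-dimensional and simple. Let $F$ be its facet that contains the edges $oe_+$, $oe_-$ and $oe'_+$. Every vertex of $F$ has exactly one neighbour outside $F$, and we apply this four times.

At $o$, it gives $e'_-\not\in F$. At $e'_+$, whose neighbours $o$, $e_+$ and $e_-$ are in $F$, it gives $t'_+\not\in F$. At $e_+$, whose neighbour $e'_-$ is outside $F$, it gives $t_+\in F$. At $t_+$, whose neighbour $t'_+$ is outside $F$, it gives $t'_-\in F$. But $t'_-$ has two neighbours outside $F$, namely $e'_-$ and $t'_+$, which is a contradiction.
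\end{proof}

\begin{lem}\label{l6}
The graph $H$ is the gra of a lifting of dimension $3$ and of type $(0,1;\infty,1)$.
\end{lem}

\begin{proof}
Let $Q\subseteq\R^3$ be the polytope given by
\[
|x|+|y|+|z|\leq 3\quad{\rm and}\quad |x|+2z\leq 4.
\]
It is an octahedron whose top vertex is cut off by two planes. Its vertices are
\[
o=(0,0,-3),\quad e_\pm=(\pm3,0,0),\quad e'_\pm=(0,\pm3,0),
\]
\[
t_\pm=(\pm2,0,1),\quad t'_\pm=(0,\pm1,2).
\]
Let $g=\max\{y,-y,z-1\}$. The lifting $(Q,g)$ has three cells.

The cell $T$, on which $g=z-1$, is the tetrahedron $t_+t_-t'_+t'_-$. Its facets are given by $z-1\geq\pm y$ and $\pm x+2z\leq 4$.

Next, consider the half $y\geq 0$ of the octahedron. This is a pyramid with the apex $e'_+$ over the square with the vertices $o$, $e_+$, $(0,0,3)$, $e_-$. The inequality $y\geq z-1$ truncates its vertex $(0,0,3)$ and replaces it with the triangle $t_+t_-t'_+$. The resulting polytope lies in $Q$, so it is the cell $S_+$ on which $g=y$. The cell $S_-$, on which $g=-y$, is its mirror image.

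The edges of these three cells are exactly the edges of $H$. The depth of $S_+$ and of $S_-$ is $0$, and the depth of $T$ is $1$. Every vertex is a vertex of $Q$ and belongs to $S_+$ or $S_-$, so $\lambda_0=0$ and $\mu_0=\infty$. The edge $t'_+t'_-$ lies only in $T$, so $\lambda_1=1$. The only interior edge is $t_+t_-$, and it lies in $T$, so $\mu_1=1$.
\end{proof}

\subsection{Hamiltonian planar graphs}

Let $\mathcal{G}$ be the class of all Hamiltonian graphs that are obtained from 3-connected planar graphs by deleting one vertex. For this class we rely on the following theorem of Barnette, \cite{B70}.

\begin{thm}[Barnette]\label{barnette}
For every cycle in the graph of a 3-polytope, there are a combinatorially equivalent polytope and an orthogonal projection of it to a plane, such that the preimage of the boundary of the image is exactly the corresponding cycle.
\end{thm}

\begin{lem}\label{l7}
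Every $G\in\mathcal{G}$ is the graph of a lifting of dimension $2$ such that $\lambda_0<\mu_0$.
\end{lem}

\begin{proof}
Let $G$ be obtained by deleting the vertex $w$ from a 3-connected planar graph, and let $\Gamma$ be a Hamiltonian cycle of $G$. By Steinitz's theorem and Theorem~\ref{barnette}, the larger graph is the graph of a 3-polytope $R$ such that $\Gamma$ is the preimage of the boundary under the vertical projection. No facet of $R$ is vertical. Hence, every facet is either upper or lower, and every vertex of $\Gamma$ lies in facets of both kinds. Since $w$ is not in $\Gamma$, we may assume that it lies only in upper facets.

The vertical ray going down from $w$ passes through the interior of $R$. Choose a point $O$ on this ray, so low that it is beyond all the lower facets and beneath all the upper ones. Take a plane that meets $R$ only in $w$. The point $O$ is on the same side of this plane as $R$.

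Apply a projective transformation that sends this plane to infinity, and $w$ to the upward vertical direction. It takes $R-\{w\}$ to the epigraph of a convex piecewise affine function $f$ on a polygon $P$, and it takes $O$ to a point below this epigraph, on a vertical line through the interior of $P$. After a translation and a subtraction of an affine function from $f$, we have that $(P,f)$ is a lifting and that $O=(0,-C)$ for some $C>0$.

The faces of this lifting correspond to the faces of $R$ that do not contain $w$, so its graph is $G$. The point $O$ is beyond the facet $\widehat\sigma$ when $\delta(\sigma)<C$, and beneath it when $\delta(\sigma)>C$. Let $v$ be a vertex of $G$. It lies in a lower facet of $R$, which does not contain $w$, and hence $\lo(v)<C$. It also lies in an upper facet. If this facet contains $w$, then $v$ is on the boundary of $P$. Otherwise, $v$ lies in a cell of depth greater than $C$. In both cases $\up(v)>C$. Therefore, $\lambda_0<C<\mu_0$.
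\end{proof}

The class $\mathcal{G}$ contains non-polytopal regular graphs of degrees three, four and five.

\begin{exm}\label{rings}
Let $B$ be the graph of the tetrahedron, octahedron or icosahedron, and let $ps$ be an edge of a Hamiltonian cycle of $B$. Take $m\geq 2$ copies of $B$ with this edge removed, and add the edges $s_ip_{i+1}$, with $i$ taken modulo $m$. The resulting ring is planar, Hamiltonian, and regular of the same degree as $B$. It is not polytopal, since $\{p_1,s_1\}$ separates it and it is not a cycle. For the tetrahedron, it is the necklace $N_m$.

To see that the ring belongs to $\mathcal{G}$, draw it in the plane so that two faces run along all the copies, and join a new vertex $w$ to all the vertices of one of these faces. In every copy of $B$, the vertex $w$ is adjacent to $p$, to $s$ and to a third vertex $t$. By Menger's theorem, every other vertex $x$ of this copy is joined to $p$, $s$ and $t$ by three paths in $B$ that meet only in $x$, and these paths avoid the edge $ps$. So, after deleting two vertices other than $w$, every remaining vertex is connected to $w$. After deleting $w$ and one more vertex, the graph stays connected because the ring is Hamiltonian. Hence, the graph with $w$ added is planar and 3-connected.
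\end{exm}

\section{Polytopal products}\label{products}

We can now give the positive answer to Question~\ref{q1}. Recall that the graphs $N_m$ and $H$ are regular, prime and not polytopal, by Lemmas~\ref{l3} and~\ref{l5}.

\begin{thm}\label{t1}
The following hold.
\begin{enumerate}
\item For every $m\geq 2$, the graph $N_m\times H$ is $5$-polytopal.
\item For every $k\geq 2$, the graph $H^k$ is $3k$-polytopal.
\item For every $k\geq 3$ and all $m_1,\ldots,m_k\geq 2$, the graph $N_{m_1}\times\ldots\times N_{m_k}$ is $2k$-polytopal.
\item For every $G\in\mathcal{G}$ and every sufficiently large $k$, the graph $G^k$ is $2k$-polytopal.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemmas~\ref{l4} and~\ref{l6}, the two factors have liftings of dimensions $2$ and $3$, and of types $(1,2;2,1)$ and $(0,1;\infty,1)$. The two sides of (\ref{main}) are
\[
\max\{2+0,\;1+1\}=2\quad{\rm and}\quad\min\{1+\infty,\;1+2\}=3.
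\]
Hence, Proposition~\ref{criterion} applies.

\vspace{1ex}

(2) This follows from Lemma~\ref{l6} and Corollary~\ref{c1}.

\vspace{1ex}

(3) By Lemma~\ref{l4}, the two sides of (\ref{main}) are
\[
2+(k-1)=k+1\quad{\rm and}\quad 1+2(k-1)=2k-1.
\]
The first is smaller than the second for $k\geq 3$, so Proposition~\ref{criterion} applies.

\vspace{1ex}

(4) This follows from Lemma~\ref{l7} and Corollary~\ref{c2}.
\end{proof}

Proposition~\ref{p1} makes these polytopes explicit. We give the coordinates for the smallest one.

\begin{exm}\label{coordinates}
A lifting of $N_2$ as in the proof of Lemma~\ref{l4} is given by
\[
p_1=-p_2=(-3,3),\quad q_1=-q_2=(-1,9),
\]
\[
r_1=-r_2=(0,6),\quad s_1=-s_2=(3,3),
\]
and by the function
\[
f(x,y)=\max\Bigl\{0,\;\frac{|y-x|}{6}-1,\;\frac{|x+y|}{3}-2\Bigr\}.
\]
This function has the value $2/3$ at $q_1$ and $q_2$, and it vanishes at the other six vertices. The function $g$ from the proof of Lemma~\ref{l6} has the value $3$ at $e'_\pm$ and the value $1$ at $t'_\pm$, and it vanishes at the other five vertices. Take $C=5/2$. The $72$ points
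\[
\frac{(u,v)}{15+6f(u)+6g(v)}\in\R^5,
\]
where $u$ is a vertex of $N_2$ and $v$ is a vertex of $H$, are the vertices of a 5-polytope whose graph is $N_2\times H$.
\end{exm}

This polytope has dimension five and its graph has degree seven. By Remark~\ref{bounds}, each of these two numbers is at most one above the least possible value in an example for Question~\ref{q1}. We do not know whether there is an example of dimension four, or an example with two cubic factors. In particular, our results do not decide whether $N_2\times N_2$ is polytopal, and they do not concern the product of two Petersen graphs.

\end{document}
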